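\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\De}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HL}{\mathcal{M}}
\newcommand{\Bop}{\mathbf{B}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\supp}{supp}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}
\title[Mean convergence of M\"untz--Legendre series]{Mean Convergence of M\"untz--Legendre Series with Arbitrary Exponents}
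\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A M\"untz--Legendre system is obtained by orthogonalizing powers $x^{\la_1},x^{\la_2},\ldots$ in $L^2[0,1]$. For every sequence of distinct nonnegative exponents and every $1<p<\infty$, we give an explicit necessary and sufficient condition for the corresponding expansions to converge in $L^p$.

The condition implies that the orthogonal projection onto the span of any finite set of monomials is bounded in $L^p[0,1]$ for $4/3<p<4$, by a constant depending only on $p$. For an increasing sequence of integer exponents, this is the exact range of convergence unless the sequence is quasi-lacunary. Pointwise convergence behaves differently: for suitable integer exponents, the expansion of a continuous function can diverge almost everywhere.

Pollard's theorem on Legendre series and the Askey--Wainger theorem on ordinary Laguerre functions arise as special cases.
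\end{abstract}

\maketitle

\section{Introduction}

We consider expansions of functions on $[0,1]$ in the orthogonal system which the Gram--Schmidt process produces from powers $x^{\la_1},x^{\la_2},\ldots$. The $N$th partial sum $S_Nf$ of such a \emph{M\"untz--Legendre series} is the least squares approximation to $f$ by the first $N$ powers. The mean convergence problem asks for which $p$ the sums $S_Nf$ converge in $L^p$ for all $f\in L^p$.

The answer is classical for $\la_k=k-1$, that is, for Legendre series. We first recall that case and describe what we prove for general exponents. Precise statements are collected in \S\ref{sec:results}.

\subsection{Mean convergence of classical expansions}

Pollard \cite{Pollard47} proved that Legendre series converge in $L^p$ for $4/3<p<4$ and may diverge for $p<4/3$ or $p>4$. Newman and Rudin \cite{NR} showed that convergence also fails at the endpoints. Jacobi series have similar intervals of convergence \cite{Pollard49}, \cite{Muckenhoupt}, and Askey and Wainger \cite{AW} found the interval $(4/3,4)$ for Laguerre and Hermite functions. Further systems are discussed in \cite{Lubinsky}, \cite{BJS}. The usual proofs combine a two-term Christoffel--Darboux formula with precise estimates of the special functions involved.

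\subsection{General exponents}

M\"untz--Legendre polynomials were studied systematically by Borwein, Erd\'elyi and Zhang \cite{BEZ}, who obtained recurrences, results on zeros and Christoffel functions, and inequalities in $L^2$. There is also a literature on closed spans of powers in $L^p$. For lacunary and quasi-lacunary exponents these are isomorphic to $\ell^p$, see \cite{GL}, \cite{GaL}. Bases of a different kind are considered in \cite{Ludkowski}, under a gap condition and the assumption $\sum1/\la_k<\infty$. To our knowledge, no analogue of Pollard's theorem was known for general exponents, or even for a general subsequence of the integers.

We solve the mean convergence problem for all sequences of distinct nonnegative exponents and all $1<p<\infty$. It turns out that Pollard's interval requires no regularity of the exponents. Convergence holds for $4/3<p<4$ as soon as any two of them differ by at least~$1$, in whatever order they are taken. Among all sets of $N$ monomials, consecutive ones give the largest norm of the projection, up to a factor depending on~$p$.

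\subsection{Convergence almost everywhere}

It follows from the Carleson--Hunt theorem that the Legendre series of $f\in L^p$, $p>4/3$, converges almost everywhere \cite{Pollard72}. We show that this property can be destroyed by omitting monomials, even if the remaining ones are complete and $f$ is continuous.

\subsection{Connection with model spaces}

The Mellin transform identifies a span of powers in $L^2[0,1]$ with the model space of a Blaschke product, see, e.g., \cite{FL}. The M\"untz--Legendre system then becomes a Malmquist--Takenaka system of rational functions. For these rational systems, mean convergence in the Hardy spaces $H^p$, $1<p<\infty$, follows from M.~Riesz's theorem \cite{CP}, and pointwise convergence was studied in \cite{Mnatsakanyan}. Those results do not transfer to $[0,1]$, since the Mellin transform preserves neither $L^p$ norms for $p\ne2$ nor pointwise convergence.

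\subsection{Method of proof}

We start from the classical formula for the projection onto a model space. It gives a double integral for the kernel in which the exponents enter only through a ratio of two finite products. Analysis of such integrals near critical points is a standard tool for determinantal point processes; see \cite{Petrov} for Gelfand--Tsetlin patterns with an arbitrary top row. Since our exponents need not have a limiting distribution, we use van der Corput's inequality on dyadic frequency bands in place of saddle point asymptotics.

Each band corresponds to a subinterval of $[0,1]$. Within one band, an $N$-term Christoffel--Darboux identity reduces the projection to Hilbert transforms, as in Pollard's argument. The interaction between different bands is described, from above and from below, by a positive matrix built from the lengths of the subintervals. The numbers $4/3$ and $4$ come from a bound on how fast these lengths can vary.

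\section{Setting and results}\label{sec:results}

\subsection{Projections onto spans of powers}

Let $\La\subset[0,\infty)$ be finite and nonempty, and let $P_\La$ be the orthogonal projection of $L^2[0,1]$ onto the span of $x^\la$, $\la\in\La$. It has a bounded kernel, so it acts in each $L^p[0,1]$. We write $\|P_\La\|_p$ for its norm there. Throughout, $1<p<\infty$ and $p'=p/(p-1)$. By symmetry, $\|P_\La\|_p=\|P_\La\|_{p'}$.

For a sequence $\la_1,\la_2,\ldots$ of distinct nonnegative numbers, not necessarily increasing, set $\La_N:=\{\la_1,\ldots,\la_N\}$ and $S_N:=P_{\La_N}$. We say that \emph{mean convergence holds in $L^p$} if $S_Nf$ converges in $L^p[0,1]$ for every $f\in L^p[0,1]$. This is equivalent to
\begin{equation}\label{unif}
\sup\nolimits_N\|S_N\|_p<\infty.
\end{equation}
Indeed, necessity is the Banach--Steinhaus theorem. Under \eqref{unif}, $S_Ng\to g$ for each $g$ in the closed span of the powers. For any $f$, the sequence $S_Nf$ has a weak limit point $g$ in this span, and $S_Ng=S_Nf$ for all $N$. In particular, if the powers are complete, the series converges to $f$.

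\subsection{The criterion}

In all sums and products over $\la\in\La$ we use the abbreviation $\mu:=\la+\frac12$. Put
\begin{equation}\label{X}
X(\xi):=\sum_{\la\in\La}\frac{2\mu}{\mu^2+\xi^2},\qquad
t_j:=X(2^j)+2^{-j}\qquad(j=0,1,2,\ldots).
\end{equation}
The numbers $t_j$ strictly decrease to $0$, so the points $e^{-t_j}$ increase to $1$.

\begin{definition}
The \emph{cell lengths} of $\La$ are $L_j:=e^{-t_{j+1}}-e^{-t_j}$. Let $M_p(\La)$ be the matrix with entries
\begin{equation}\label{M}
M_{ij}:=2^{-|i-j|/2}\,(L_i/L_j)^{\frac1p-\frac12},\qquad i,j\ge0,
\end{equation}
and let $\|M_p(\La)\|$ be its norm as an operator on $\ell^p$.
\end{definition}

The matrix $M_{p'}(\La)$ is the transpose of $M_p(\La)$, and $\|M_p(\La)\|\ge1$. We measure the density of $\La$ by
\[
\rho(\La):=\sup\nolimits_{R\ge1}R^{-1}\,\#(\La\cap[0,R]).
\]

\begin{maintheorem}[Criterion for mean convergence]\label{thm:criterion}
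Let $1<p<\infty$.

{\rm(a)} For each $\rho>0$ there is a constant $C=C(p,\rho)$ such that
\[
C^{-1}\|M_p(\La)\|\le\|P_\La\|_p\le C\,\|M_p(\La)\|\qquad\text{whenever }\rho(\La)\le\rho.
\]

{\rm(b)} For an arbitrary sequence of distinct nonnegative exponents, mean convergence holds in $L^p$ if and only if $\sup_N\|M_p(\La_N)\|<\infty$. For $p\ne2$, this condition forces $\sup_N\rho(\La_N)<\infty$.
\end{maintheorem}

The proof occupies \S\S\ref{sec:kernel}--\ref{sec:norm}.

\subsection{Separated exponents}

Call $\La$ \emph{$\delta$-separated} if any two of its elements differ by at least $\delta$.

\begin{maintheorem}[Pollard's interval]\label{thm:pollard}
Let $0<\delta\le1$ and $|\frac1p-\frac12|<\frac\delta4$. Then $\|P_\La\|_p\le C(p,\delta)$ for all finite $\delta$-separated sets $\La\subset[0,\infty)$. In particular, for every finite set $\La$ of nonnegative integers,
\[
\|P_\La\|_p\le C(p),\qquad 4/3<p<4.
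\]
If $|\frac1p-\frac12|\ge\frac\delta4$, no bound uniform over $\delta$-separated sets is possible.
\end{maintheorem}

Thus in this range the M\"untz--Legendre polynomials themselves are a Schauder basis of their closed span. The interval $(4/3,4)$ is also exact for individual sequences, with one class of exceptions. An increasing sequence tending to infinity is \emph{quasi-lacunary} if the number of its terms in $[R,2R]$ is bounded for $R\ge1$.

\begin{maintheorem}[The exact range]\label{thm:exact}
Let $\la_1\ge0$ and $\la_{k+1}\ge\la_k+1$ for all $k$. If the sequence is quasi-lacunary, mean convergence holds in $L^p$ for all $1<p<\infty$. Otherwise it holds if and only if $4/3<p<4$.
\end{maintheorem}

The first alternative agrees with the known structure of quasi-lacunary spans \cite{GL}. Outside Pollard's interval, the Legendre projection is essentially the worst one. By duality it is enough to state this for $p\ge4$.

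\begin{proposition}[Growth of the norms]\label{prop:growth}
Let $\La$ be $1$-separated and have $N\ge2$ elements. Then
\[
\|P_\La\|_4\le C\log N,\qquad \|P_\La\|_p\le C(p)\,N^{\frac12-\frac2p}\quad(4<p<\infty).
\]
Both orders are attained for $\La=\{0,1,\ldots,N-1\}$.
\end{proposition}

On the half-line no separation is needed.

\begin{corollary}[Sums of exponentials]\label{cor:halfline}
Let $\nu_1,\ldots,\nu_N>0$, with repetitions allowed. Let $Q$ be the orthogonal projection of $L^2(0,\infty)$ onto the space of solutions of $\prod_k(\frac d{dt}+\nu_k)F=0$. For $4/3<p<4$, the norm of $Q$ in $L^p(0,\infty)$ is bounded by a constant depending only on $p$.
\end{corollary}

When all $\nu_k$ equal $\frac12$, this is the Askey--Wainger theorem \cite{AW} for Laguerre functions of order zero. The statements of this subsection are proved in \S\ref{sec:separated}.

\subsection{Divergence almost everywhere}

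\begin{maintheorem}[Divergence]\label{thm:divergence}
There exist positive integers $\la_1<\la_2<\ldots$ with $\sum1/\la_k=\infty$, and a function $f\in C[0,1]$, such that
\[
\sup\nolimits_N|S_Nf(x)|=\infty\qquad\text{for almost every }x\in[0,1].
\]
\end{maintheorem}

By Theorem \ref{thm:pollard} and M\"untz's theorem, the same series converges to $f$ in $L^p$ for all $p<4$. Theorem \ref{thm:divergence} is proved in \S\ref{sec:divergence}, which depends on the earlier sections only through Proposition \ref{prop:T}.

\section{A double integral for the projection}\label{sec:kernel}

\subsection{Passing to the real line}

In \S\S\ref{sec:kernel}--\ref{sec:norm} we fix $p$ and $\La$, and put
\[
\ga:=\tfrac12-\tfrac1p\in(-\tfrac12,\tfrac12).
\]
We write $\widehat F(\xi)=\int e^{-\ii t\xi}F(t)\,dt$ and denote by $b(D)$ the Fourier multiplier with symbol $b$. The pairing $\langle F,G\rangle=\int FG$ is bilinear, so the transpose of $b(D)$ is $b(-D)$. Let $\chi$ denote both the indicator of $(0,\infty)$ and multiplication by it. The map
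\[
Uf(t):=e^{-t/p}f(e^{-t})\quad(t>0),\qquad Uf(t):=0\quad(t\le0)
\]
is an isometry of $L^p[0,1]$ onto $\chi L^p(\R)$. Define
\begin{equation}\label{m}
B_\La(s):=\prod_{\la\in\La}\frac{\mu-s}{\mu+s},\qquad
m(\xi):=B_\La(\ii\xi-\ga),\qquad m^\sharp(\xi):=\frac1{m(-\xi)}.
\end{equation}
Since $m^\sharp(\xi)=B_\La(\ii\xi+\ga)$, replacing $p$ by $p'$ turns $m$ into $m^\sharp$.

For $p=2$ the next statement is the usual formula for the projection onto a model space. We include a proof which covers all $p$.

\begin{proposition}\label{prop:T}
The operator $T:=m(D)\,\chi\,m(D)^{-1}$ is bounded on $L^p(\R)$ and satisfies
\[
T=\chi T\chi,\qquad TUf=U(f-P_\La f).
\]
In particular, $\|T\|_p=\|I-P_\La\|_p$.
\end{proposition}
\begin{proof}
We have $\mu-\ga=\la+\frac1p$. Expanding $m$ in partial fractions gives
\begin{equation}\label{conv}
m(D)F=(-1)^{\#\La}F+h*F,\qquad h(t)=\chi(t)\sum_{\la\in\La}c_\la e^{-(\la+1/p)t},
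\end{equation}
with real $c_\la$. So $m(D)$ is convolution with a finite measure on $[0,\infty)$. Likewise, $m(D)^{-1}=m^\sharp(-D)$ is convolution with a finite measure on $(-\infty,0]$. Hence $T$ is bounded and $T=\chi T\chi$.

Let $F=Uf$ and $G=m(D)^{-1}F$. The function $F-TF=m(D)(1-\chi)G$ vanishes for $t<0$. For $t>0$ it equals $\int_{-\infty}^0h(t-u)G(u)\,du$, which is a combination of the functions $U(x^\la)=e^{-(\la+1/p)t}$.

It remains to check that $g:=U^{-1}TF$ is orthogonal to each $x^\la$. The integral $\int_0^1g(x)x^\la\,dx$ is the Laplace transform of $TF=m(D)\chi G$ at $s=\la+1/p'=\mu+\ga$. This transform equals $B_\La(s-\ga)\int_0^\infty e^{-st}G(t)\,dt$, and $B_\La(\mu)=0$.
\end{proof}

\subsection{The kernel}

For $a,b\in C_c^\infty(\R)$ define the \emph{wave packets}
\[
\Psi_a(t):=\frac1{2\pi}\int e^{\ii t\xi}m(\xi)a(\xi)\,d\xi,\qquad
\Psi^\sharp_b(u):=\frac1{2\pi}\int e^{-\ii u\eta}\frac{b(\eta)}{m(\eta)}\,d\eta.
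\]
The operator $a(D)Tb(D)$ has the kernel
\begin{align}
K_{a,b}(t,u)&=\int_0^\infty\Psi_a(t-v)\Psi^\sharp_b(u-v)\,dv\label{K1}\\
&=\lim_{\eps\downarrow0}\frac1{4\pi^2}\iint e^{\ii t\xi-\ii u\eta}\,\frac{m(\xi)}{m(\eta)}\,\frac{a(\xi)b(\eta)}{\ii(\xi-\eta)+\eps}\,d\xi\,d\eta.\label{K2}
\end{align}
The second line follows by inserting $e^{-\eps v}$ into the first one and integrating over $v$.

\subsection{A Christoffel--Darboux identity}

For $\la\in\La$ put
\[
r_\la(\xi):=\frac1{\mu^2+(\xi+\ii\ga)^2},\qquad s_\la(\xi):=(\xi+\ii\ga)\,r_\la(\xi).
\]

\begin{lemma}\label{lemma:CD}
We have $(t-u)K_{a,b}=C_{a,b}+\ii K_{a',b}+\ii K_{a,b'}$, where
\begin{equation}\label{C}
C_{a,b}(t,u):=\ii\sum_{\la\in\La}2\mu\Big(\Psi_{as_\la}(t)\Psi^\sharp_{br_\la}(u)+\Psi_{ar_\la}(t)\Psi^\sharp_{bs_\la}(u)\Big).
\end{equation}
\end{lemma}
\begin{proof}
Multiplying the exponential in \eqref{K2} by $t-u$ amounts to applying $-\ii(\partial_\xi+\partial_\eta)$ to it. We integrate by parts, noting that this operator annihilates functions of $\xi-\eta$. The derivatives of $a$ and $b$ give $\ii K_{a',b}+\ii K_{a,b'}$. Logarithmic differentiation of \eqref{m} shows that $\ii m'(\xi)=X(\xi+\ii\ga)m(\xi)$. So the derivative of $m(\xi)/m(\eta)$ contributes the factor
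\[
X(\xi+\ii\ga)-X(\eta+\ii\ga)=-(\xi-\eta)\sum_{\la\in\La}2\mu\big(s_\la(\xi)r_\la(\eta)+r_\la(\xi)s_\la(\eta)\big).
\]
As $\eps\downarrow0$, the factor $\xi-\eta$ cancels the denominator, and we get \eqref{C}.
\end{proof}

\section{Stationary phase estimates}\label{sec:phase}

We write $\lesssim$ for an inequality up to a constant factor, and $\asymp$ for a two-sided one. Until \S\ref{sub:density} the constants depend only on $p$.

\subsection{The phase on a dyadic band}

Put
\[
\si_j:=X(2^j)-X(2^{j+1}),\qquad \De_j:=t_j-t_{j+1}=\si_j+2^{-j-1}.
\]
Directly from \eqref{X},
\begin{equation}\label{sigma}
\si_j\asymp\sum_{\la\in\La}\frac{\mu\,4^j}{(\mu^2+4^j)^2},\qquad\text{and hence}\qquad \De_{j+1}\asymp\De_j.
\end{equation}
Let $\Omega_j:=\{\xi\in\R\colon2^{j-3}\le|\xi|\le2^{j+3}\}$ for $j\ge3$, and $\Omega_j:=[-2^{j+3},2^{j+3}]$ for $j=0,1,2$.

\begin{lemma}\label{lemma:phase}
There is $c=c(p)>0$ such that, for all complex $\zeta$ within distance $c2^j$ of the set $\Omega_j+\ii[-|\ga|,|\ga|]$ and all $\mu\ge\frac12$,
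\[
|\mu^2+\zeta^2|\gtrsim\mu^2+4^j,\qquad |X(\zeta)-t_j|\lesssim\De_j.
\]
Moreover, $|X'(\xi)|\asymp2^{-j}\si_j$ for $\xi\in\Omega_j$ and $j\ge3$.
\end{lemma}
\begin{proof}
Let $\zeta=\xi+\ii y$ with $\xi\in\Omega_j$ and $|y|\le|\ga|$. Since $\mu-|y|\ge(1-2|\ga|)\mu$, we have $|\mu\pm\ii\zeta|\gtrsim\mu+|\xi|\gtrsim\mu+2^j$. This remains true if $\zeta$ is moved by at most $c2^j$ with small $c$, which gives the first inequality. The second one follows from it, from \eqref{sigma}, from the identity
\[
X(\zeta)-X(2^j)=\sum_{\la\in\La}\frac{2\mu\,(4^j-\zeta^2)}{(\mu^2+\zeta^2)(\mu^2+4^j)},
\]
and from $t_j-X(2^j)=2^{-j}\le2\De_j$. For the last claim, compare \eqref{sigma} with $X'(\xi)=-\sum4\mu\xi/(\mu^2+\xi^2)^2$.
\end{proof}

In the strip $|\operatorname{Im}\zeta|<\frac12$ we have $B_\La(\ii\zeta)=\exp(-\ii\int_0^\zeta X)$. Therefore
\[
m(\xi)=e^{-\ii\theta(\xi)}e^{q(\xi)},\qquad \theta(\xi):=\int_0^\xi X(\eta)\,d\eta,\qquad q(\xi):=\int_0^\ga X(\xi+\ii y)\,dy,
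\]
with real $\theta$. Lemma \ref{lemma:phase} and Cauchy's estimates give, on $\Omega_j$,
\begin{equation}\label{q}
|X-t_j|+|q-\ga t_j|\lesssim\De_j,\qquad |X^{(r)}|+|q^{(r)}|\lesssim2^{-jr}\De_j\quad(r=1,2).
\end{equation}

\subsection{A single wave packet}

For a smooth function $b$ supported in $\Omega_j$, put
\[
\|b\|_{(j)}:=\max_{r=0,1,2}2^{jr}\|b^{(r)}\|_\infty.
\]
Also let $w_j(t):=(1+|t-t_j|/\De_j)^{-2}$.

\begin{proposition}\label{prop:packet}
For every smooth $b$ supported in $\Omega_j$,
\[
|\Psi_b(t)|\lesssim(1+\De_j)^2\,\|b\|_{(j)}\Big(\sup_{\supp b}|m|\Big)\,2^{j/2}\De_j^{-1/2}\,w_j(t).
\]
The same bound holds for $\Psi^\sharp_b$ with $|m|$ replaced by $1/|m|$.
\end{proposition}
\begin{proof}
Write $\Psi_b(t)=2^jJ/(2\pi)$, where
\[
J=\int e^{\ii\Phi(s)}A(s)\,ds,\qquad \Phi(s)=2^jts-\theta(2^js),\qquad A(s)=e^{q(2^js)}b(2^js).
\]
Let $\alpha:=(1+\De_j)^2\|b\|_{(j)}\sup_{\supp b}|m|$ and $n:=2^j\De_j\ge\frac12$. We must show that $|J|\lesssim\alpha n^{-1/2}w_j(t)$. The function $A$ is supported in $[-8,8]$. Since $|e^q|=|m|$, \eqref{q} gives
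\[
|A|\le\alpha(1+\De_j)^{-2},\qquad |A'|+|A''|\lesssim\alpha.
\]

First we show that $|J|\lesssim\alpha n^{-1/2}$ for all $t$. If $n<1$, or if $j\le2$ (so that $n\le4\De_j$), this follows from the bound on $|A|$. Otherwise $\si_j\ge\De_j/2$, and Lemma \ref{lemma:phase} gives $|\Phi''|\gtrsim n$ for $\frac18\le|s|\le8$. On each of these two intervals we apply van der Corput's inequality \cite[Ch.~VIII, \S1]{Stein}: if $\Phi$ is real and $|\Phi''|\ge\omega$ on an interval, then the integral of $e^{\ii\Phi}A$ over it has modulus at most $C\omega^{-1/2}(\|A\|_\infty+\|A'\|_1)$.

Now suppose that $|t-t_j|\ge C_1\De_j$ with $C_1=C_1(p)$ large, and put $\omega:=2^j|t-t_j|$. We have $\Phi'(s)=2^j(t-X(2^js))$. By \eqref{q}, $|\Phi'|\ge\omega/2$ and $|\Phi''|+|\Phi'''|\lesssim n\lesssim\omega$ on the support of $A$. Two integrations by parts give
\[
|J|\lesssim\alpha\omega^{-2}=\alpha n^{-2}(\De_j/|t-t_j|)^2\lesssim\alpha n^{-1/2}w_j(t).
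\]

The substitution $\eta=-\xi$ reduces the claim about $\Psi^\sharp_b$ to the one just proved, with $p'$ in place of $p$.
\end{proof}

\subsection{Sums of wave packets}

Let $\HL$ be the Hardy--Littlewood maximal operator.

\begin{lemma}\label{lemma:disjoint}
For every $F\in L^p(\R)$ and every sequence $(c_j)$,
\[
\sum_j\Big(\De_j^{-1/p'}\int w_j|F|\Big)^p\lesssim\|F\|_p^p,\qquad
\Big\|\sum_jc_j\De_j^{-1/p}w_j\Big\|_p^p\lesssim\sum_j|c_j|^p.
\]
\end{lemma}
\begin{proof}
For $t\in(t_{j+1},t_j)$ we have $\De_j^{-1}\int w_j|F|\lesssim\HL F(t)$. So the $j$th term of the first sum is $\lesssim\int_{t_{j+1}}^{t_j}(\HL F)^p$. These intervals are disjoint, and $\HL$ is bounded on $L^p$. The second inequality is dual to the first one with $p'$ in place of $p$.
\end{proof}

\subsection{Exponents of bounded density}\label{sub:density}

\begin{lemma}\label{lemma:density}
We have $\sup_j\De_j\lesssim1+\rho(\La)$ and $\rho(\La)\lesssim\sup_j\De_j$.
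\end{lemma}
\begin{proof}
In \eqref{sigma}, each $\la\le2^j$ contributes $\lesssim2^{-j}$, and each $\la\in(2^k,2^{k+1}]$, $k\ge j$, contributes $\lesssim4^j8^{-k}$. Summing gives $\si_j\lesssim\rho(\La)$. Conversely, \eqref{sigma} shows that the number of $\la$ with $2^{j-1}\le\mu\le2^j$ is $\lesssim2^j\si_j$. Sum this over $j\ge0$ with $2^j\le4R$.
\end{proof}

Suppose that
\begin{equation}\label{H}
\De_j\le\De_*\qquad\text{for all }j\ge0,
\end{equation}
and allow the constants to depend on $p$ and $\De_*$. By \eqref{q} and the formula $L_j=e^{-t_j}(e^{\De_j}-1)$,
\begin{equation}\label{size}
|m|\asymp e^{\ga t_j}\ \text{ on }\Omega_j,\qquad L_j\asymp e^{-t_j}\De_j.
\end{equation}
Proposition \ref{prop:packet} then takes the form
\begin{equation}\label{packet}
|\Psi_b|\lesssim2^{j/2}\|b\|_{(j)}L_j^{-\ga}\De_j^{-1/p}w_j,\qquad
|\Psi^\sharp_b|\lesssim2^{j/2}\|b\|_{(j)}L_j^{\ga}\De_j^{-1/p'}w_j.
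\end{equation}
In this notation, $M_{ij}=2^{-|i-j|/2}L_i^{-\ga}L_j^\ga$.

\section{The norm of the projection}\label{sec:norm}

\subsection{The main estimate}

\begin{proposition}\label{prop:main}
Under \eqref{H} we have $\|T\|_p\asymp\|M_p(\La)\|$, with constants depending only on $p$ and $\De_*$.
\end{proposition}

We prove this in \S\S\ref{sub:far}--\ref{sub:lower}, where \eqref{H} is assumed. Fix a smooth even function $\varphi_0$ which equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Put
\[
\varphi_j(\xi):=\varphi_0(2^{-j}\xi)-\varphi_0(2^{1-j}\xi)\quad(j\ge1),\qquad
\tilde\varphi_j:=\sum_{i\ge0,\ |i-j|\le2}\varphi_i.
\]
Then $\sum_j\varphi_j=1$, and both $\varphi_j$ and $\tilde\varphi_j$ are supported in $\Omega_j$. For the upper bound it suffices to estimate $\langle TF,G\rangle$ when $\widehat F,\widehat G\in C_c^\infty(\R)$. We have
\begin{equation}\label{split}
\langle TF,G\rangle=\sum_{|i-j|\ge3}\langle\varphi_i(D)T\varphi_j(D)F,G\rangle+\sum_j\langle T_jF,G\rangle,
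\end{equation}
where $T_j:=\tilde\varphi_j(D)T\varphi_j(D)$. Only finitely many terms are nonzero.

\subsection{Distant frequencies}\label{sub:far}

\begin{lemma}\label{lemma:far}
For $|i-j|\ge3$,
\[
|K_{\varphi_i,\varphi_j}(t,u)|\lesssim M_{ij}\cdot\De_i^{-1/p}w_i(t)\cdot\De_j^{-1/p'}w_j(u).
\]
\end{lemma}
\begin{proof}
Let $k=\max(i,j)$. On the support of $\varphi_i(\xi)\varphi_j(\eta)$ we have $|\xi-\eta|\ge2^{k-2}$, so we may put $\eps=0$ in \eqref{K2}. Thus $K_{\varphi_i,\varphi_j}(t,u)=\Psi_{a_u}(t)$, where
\[
a_u(\xi):=\Psi^\sharp_{b_\xi}(u),\qquad b_\xi(\eta):=\frac{\varphi_i(\xi)\varphi_j(\eta)}{\ii(\xi-\eta)}.
\]
For $r\le2$ we have $\|\partial_\xi^rb_\xi\|_{(j)}\lesssim2^{-k}2^{-ir}$. The second bound in \eqref{packet} gives
\[
\|a_u\|_{(i)}\lesssim2^{-k}2^{j/2}L_j^\ga\De_j^{-1/p'}w_j(u).
\]
Now apply the first bound in \eqref{packet} and use $2^{(i+j)/2-k}=2^{-|i-j|/2}$.
\end{proof}

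By Lemma \ref{lemma:far}, and by Lemma \ref{lemma:disjoint} for $p$ and $p'$, the first sum in \eqref{split} has modulus
\begin{equation}\label{farsum}
\lesssim\sum_{i,j}M_{ij}\Big(\De_i^{-1/p}\int w_i|G|\Big)\Big(\De_j^{-1/p'}\int w_j|F|\Big)\lesssim\|M_p(\La)\|\,\|F\|_p\|G\|_{p'}.
\end{equation}

\subsection{Comparable frequencies}

Let
\[
H^*F(t):=\sup_{\eps>0}\Big|\int_{|t-u|>\eps}\frac{F(u)}{t-u}\,du\Big|
\]
be the maximal Hilbert transform.

\begin{lemma}\label{lemma:near}
For each $j$ there are finitely many numbers $c_{j\nu}\ge0$ and functions $\beta_{j\nu}$, with $\sum_\nu c_{j\nu}\lesssim1$ and $|\beta_{j\nu}|\le1$, such that
\[
|T_jF|^2\lesssim(\HL F)^2+\sum_\nu c_{j\nu}\big(H^*(\beta_{j\nu}F)\big)^2.
\]
\end{lemma}
\begin{proof}
Let $a,b$ be smooth and supported in $\Omega_j$. By \eqref{K1}, the Cauchy--Schwarz inequality, Plancherel's theorem, and \eqref{size},
\begin{equation}\label{trivial}
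|K_{a,b}|\le\|\Psi_a\|_2\|\Psi^\sharp_b\|_2\lesssim2^j\|a\|_\infty\|b\|_\infty.
\end{equation}
Lemma \ref{lemma:phase} and Cauchy's estimates give
\[
\|ar_\la\|_{(j)}\lesssim\frac{\|a\|_{(j)}}{\mu^2+4^j},\qquad
\|as_\la\|_{(j)}\lesssim\frac{2^j\|a\|_{(j)}}{\mu^2+4^j},
\]
and the same holds for $b$. Each term of \eqref{C} is a function of $t$ times a function of $u$. By \eqref{packet} and \eqref{sigma}, the sum of the uniform norms of these terms is
\begin{equation}\label{nuclear}
\lesssim\|a\|_{(j)}\|b\|_{(j)}\,\frac{2^j}{\De_j}\sum_{\la\in\La}\frac{\mu\,2^j}{(\mu^2+4^j)^2}\lesssim\|a\|_{(j)}\|b\|_{(j)}.
\end{equation}
Lemma \ref{lemma:CD}, together with \eqref{trivial} and \eqref{nuclear}, now shows that
\begin{equation}\label{decay}
|K_{a,b}(t,u)|\lesssim\|a\|_{(j)}\|b\|_{(j)}\,|t-u|^{-1}.
\end{equation}

Take $a=\tilde\varphi_j$ and $b=\varphi_j$, so that $K_{a,b}$ is the kernel of $T_j$. Here $\|a\|_{(j)},\|b\|_{(j)}\lesssim1$ and $\|a'\|_{(j)},\|b'\|_{(j)}\lesssim2^{-j}$. We use Lemma \ref{lemma:CD} again, now estimating $K_{a',b}$ and $K_{a,b'}$ by \eqref{decay}. This gives
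\[
K_{a,b}(t,u)=\sum_\nu c_{j\nu}\frac{\alpha_{j\nu}(t)\beta_{j\nu}(u)}{t-u}+O\Big(\frac{2^{-j}}{|t-u|^2}\Big),
\]
where $|\alpha_{j\nu}|,|\beta_{j\nu}|\le1$, $c_{j\nu}\ge0$, and $\sum_\nu c_{j\nu}\lesssim1$ by \eqref{nuclear}. Using this for $|t-u|>2^{-j}$ and \eqref{trivial} for $|t-u|\le2^{-j}$, we get
\[
|T_jF|\lesssim\HL F+\sum_\nu c_{j\nu}H^*(\beta_{j\nu}F).
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

We need two classical inequalities, valid for all $1<r<\infty$ with constants depending on $r$ (see \cite{Grafakos}, \cite{Stein}):
\begin{gather}
\Big\|\Big(\sum_j|\varphi_j(D)F|^2\Big)^{1/2}\Big\|_r\lesssim\|F\|_r,\label{LP}\\
\Big\|\Big(\sum_k(\HL F_k)^2+(H^*F_k)^2\Big)^{1/2}\Big\|_r\lesssim\Big\|\Big(\sum_k|F_k|^2\Big)^{1/2}\Big\|_r.\label{FS}
\end{gather}
The first is the Littlewood--Paley inequality. The second combines the Fefferman--Stein inequality, the $\ell^2$-valued bound for the Hilbert transform $H$, and Cotlar's inequality $H^*F\lesssim\HL(HF)+\HL F$.

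Put $F_j:=\tilde\varphi_j(D)F$ and $G_j:=\sum_{|i-j|\le3}\varphi_i(D)G$, so that $\langle T_jF,G\rangle=\langle T_jF_j,G_j\rangle$. Apply Lemma \ref{lemma:near}, and then \eqref{FS} to the families $(F_j)_j$ and $(c_{j\nu}^{1/2}\beta_{j\nu}F_j)_{j,\nu}$. With \eqref{LP} we obtain
\[
\sum_j|\langle T_jF,G\rangle|\le\Big\|\Big(\sum_j|T_jF_j|^2\Big)^{1/2}\Big\|_p\Big\|\Big(\sum_j|G_j|^2\Big)^{1/2}\Big\|_{p'}\lesssim\|F\|_p\|G\|_{p'}.
\]
Together with \eqref{farsum} and $\|M_p(\La)\|\ge1$, this proves the upper bound in Proposition \ref{prop:main}.

\subsection{The lower bound}\label{sub:lower}

We choose test functions between which no cancellation occurs. Fix a nonzero smooth function $\psi\ge0$ supported in $(1,2)$, and put
\[
g_j(t):=2^{-j/2}\int_0^\infty\psi(2^{-j}\xi)(\cos t\xi+\sin t\xi)\,d\xi.
\]
The function $\widehat g_j$ is smooth, is supported in $2^j\le|\xi|\le2^{j+1}$, and satisfies $\|\widehat g_j\|_{(j)}\lesssim2^{-j/2}$. The next lemma does not use \eqref{H}.

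\begin{lemma}\label{lemma:test}
For all $i,j\ge0$, $\ \langle Tm(D)g_j,\,m^\sharp(D)g_i\rangle=\int_0^\infty g_ig_j\gtrsim2^{-|i-j|/2}$.
\end{lemma}
\begin{proof}
The equality holds because $m(-\xi)m^\sharp(\xi)=1$. Since
\[
(\cos t\xi+\sin t\xi)(\cos t\eta+\sin t\eta)=\cos t(\xi-\eta)+\sin t(\xi+\eta),
\]
the integral $\int_0^\infty e^{-\eps t}g_ig_j\,dt$ equals
\[
2^{-(i+j)/2}\iint\psi(2^{-i}\xi)\psi(2^{-j}\eta)\Big(\frac{\eps}{\eps^2+(\xi-\eta)^2}+\frac{\xi+\eta}{\eps^2+(\xi+\eta)^2}\Big)d\xi\,d\eta.
\]
Drop the first fraction, which is positive, and let $\eps\downarrow0$. What remains is $\asymp2^{(i+j)/2}/(2^i+2^j)$.
\end{proof}

For finitely supported nonnegative sequences $(y_j)$ and $(z_i)$, let
\[
F:=\sum_jy_jL_j^{\ga}\,m(D)g_j,\qquad G:=\sum_iz_iL_i^{-\ga}\,m^\sharp(D)g_i.
\]
Here $m(D)g_j=\Psi_b$ with $b=\widehat g_j$, and $m^\sharp(D)g_i=\Psi^\sharp_b$ with $b(\eta)=\widehat g_i(-\eta)$. By \eqref{packet} and Lemma \ref{lemma:disjoint}, $\|F\|_p\lesssim\|y\|_{\ell^p}$ and $\|G\|_{p'}\lesssim\|z\|_{\ell^{p'}}$. Lemma \ref{lemma:test} gives
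\[
\sum_{i,j}M_{ij}z_iy_j\lesssim\langle TF,G\rangle\lesssim\|T\|_p\|y\|_{\ell^p}\|z\|_{\ell^{p'}}.
\]
The entries $M_{ij}$ are positive, so $\|M_p(\La)\|\lesssim\|T\|_p$. Proposition \ref{prop:main} is proved.

\subsection{Exponents of large density}

We now drop assumption \eqref{H}. The constants again depend only on $p$.

\begin{lemma}\label{lemma:dense}
Let $p\ne2$. If $\min(\|T\|_p,\|M_p(\La)\|)\le R$, then \eqref{H} holds with $\De_*$ depending only on $p$ and $R$.
\end{lemma}
\begin{proof}
Neither norm changes when $p$ is replaced by $p'$, so assume that $\ga>0$. We have $L_j\le e^{-t_{j+1}}$, and therefore
\[
\|M_p(\La)\|\ge M_{j,j+1}=2^{-1/2}(L_{j+1}/L_j)^\ga\ge2^{-1/2}(e^{\De_{j+1}}-1)^\ga.
\]
Since $\De_{j+1}\asymp\De_j$, this settles the case $\|M_p(\La)\|\le R$.

Next, $|m(\xi)|$ and $X(\xi)$ are functions of $v=\xi^2$, and
\[
-\frac d{dv}\log|m|=\sum_{\la\in\La}\frac{2\mu\ga}{((\mu+\ga)^2+v)((\mu-\ga)^2+v)}\ge-\frac\ga4\,\frac{dX}{dv}.
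\]
So $|m|$ decreases in $|\xi|$, and $|m(2^{j+1})|\ge e^{\ga\si_{j+1}/4}|m(2^{j+2})|$. Take $F=m(D)g_{j+2}$ and $G=m^\sharp(D)g_j$. Proposition \ref{prop:packet} and $\De_{j+2}\asymp\De_j$ give
\[
\|F\|_p\lesssim(1+\De_j)^2|m(2^{j+2})|\,\De_j^{-\ga},\qquad
\|G\|_{p'}\lesssim(1+\De_j)^2|m(2^{j+1})|^{-1}\De_j^{\ga}.
\]
By Lemma \ref{lemma:test}, $\langle TF,G\rangle\gtrsim1$. Hence $\|T\|_p\gtrsim(1+\De_j)^{-4}e^{\ga\si_{j+1}/4}$. Since $1+\si_{j+1}\gtrsim\De_j$, a bound on $\|T\|_p$ implies a bound on $\De_j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}

We have $\|T\|_p=\|I-P_\La\|_p$ and $\|P_\La\|_p\ge1$. Thus
\[
\tfrac12\|T\|_p\le\|P_\La\|_p\le1+\|T\|_p.
\]
Since $\|M_p(\La)\|\ge1$, part (a) follows from Lemma \ref{lemma:density} and Proposition \ref{prop:main}.

For $p=2$ both conditions in part (b) always hold. Let $p\ne2$. If either $\sup_N\|S_N\|_p$ or $\sup_N\|M_p(\La_N)\|$ is finite, then $\sup_N\rho(\La_N)<\infty$ by Lemmas \ref{lemma:dense} and \ref{lemma:density}. By part (a) the other supremum is then finite too. In view of \eqref{unif}, this proves part (b). \qed

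\section{Cell lengths for separated exponents}\label{sec:separated}

\subsection{A rational function with interlacing zeros and poles}

Let $\La$ be $\delta$-separated, $0<\delta\le1$. In this section the constants depend on $p$ and $\delta$. Since $\rho(\La)\le2/\delta$, both \eqref{size} and Theorem \ref{thm:criterion}(a) apply.

The intervals $(\mu-\frac\delta2,\mu+\frac\delta2)$ are disjoint and lie in $(0,\infty)$. We encode them by the function
\begin{equation}\label{Pi}
\Pi(v):=\prod_{\la\in\La}\frac{v+(\mu-\delta/2)^2}{v+(\mu+\delta/2)^2}.
\end{equation}
Products of this kind, attached to a union of intervals, are familiar from the Markov moment problem \cite{Kerov} and from frozen boundaries of tilings \cite[\S2.4]{Petrov}.

\begin{lemma}\label{lemma:Pi}
On $(0,\infty)$ the functions $\Pi$ and $v^2\Pi'$ are positive and nondecreasing, while $\Pi/v$ and $\Pi'$ are nonincreasing.
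\end{lemma}
\begin{proof}
After cancelling the factors which come from abutting intervals, we have $\Pi(v)=\prod_k(v+a_k)/(v+b_k)$ with $0\le a_1<b_1<a_2<b_2<\ldots$. The residue at $-b_k$ equals $(a_k-b_k)\prod_{l\ne k}\frac{a_l-b_k}{b_l-b_k}$, which is negative. Hence
\[
\Pi'(v)=\sum_k\frac{c_k}{(v+b_k)^2},\qquad c_k>0.
\]
This gives the claims about $\Pi'$. It also shows that $\Pi$ is increasing and concave. Since $\Pi(0)\ge0$, the ratio $\Pi/v$ is nonincreasing.
\end{proof}

\begin{lemma}\label{lemma:L}
With $v=4^j$,
\begin{equation}\label{LPi}
L_j\asymp\Pi(v)^{\frac1\delta-1}\big(v\,\Pi'(v)+v^{-1/2}\,\Pi(v)\big).
\end{equation}
\end{lemma}
\begin{proof}
We have
\[
-\frac1\delta\log\Pi(\xi^2)=\sum_{\la\in\La}\frac1\delta\int_{\mu-\delta/2}^{\mu+\delta/2}\frac{2y\,dy}{y^2+\xi^2}.
\]
The intervals are disjoint, so this sum differs from $X(\xi)$ by at most the total variation of $2y/(y^2+\xi^2)$ over $y>0$, which is $2/\xi$. Thus $e^{-t_j}\asymp\Pi(v)^{1/\delta}$. Since $v\ge1$, \eqref{sigma} gives
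\[
\frac{v\,\Pi'(v)}{\Pi(v)}=\sum_{\la\in\La}\frac{2\mu\delta v}{(v+(\mu-\delta/2)^2)(v+(\mu+\delta/2)^2)}\asymp\si_j.
\]
It remains to use $L_j\asymp e^{-t_j}(\si_j+2^{-j-1})$.
\end{proof}

\begin{proposition}\label{prop:distortion}
For all $j,d\ge0$ we have $4^{-d}\lesssim L_{j+d}/L_j\lesssim4^{d/\delta}$.
\end{proposition}
\begin{proof}
Replace $v$ by $4^dv$ in \eqref{LPi}. By Lemma \ref{lemma:Pi}, $\Pi$ is multiplied by a factor in $[1,4^d]$, and $v\Pi'$ by a factor in $[4^{-d},4^d]$. Consequently, $v^{-1/2}\Pi$ is multiplied by a factor in $[2^{-d},2^d]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pollard}}\label{sub:pollard}

We use two elementary facts about nonnegative matrices on $\ell^p$. If $M_{ij}\le e_{|i-j|}$, then the norm is at most $2\sum_de_d$. If all entries in a triangular half of an $n\times n$ principal block (including the diagonal) are at least $c$, then the norm is at least $cn/2$.

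By Proposition \ref{prop:distortion},
\[
M_{ij}\lesssim2^{-|i-j|(\frac12-\frac{2|\ga|}\delta)}.
\]
For $|\ga|<\delta/4$ this gives $\|M_p(\La)\|\lesssim1$, and Theorem \ref{thm:criterion}(a) yields the required bound.

To see that the range is sharp, take $\La=\{0,\delta,\ldots,(N-1)\delta\}$. The product \eqref{Pi} telescopes to $\Pi(v)=(v+a^2)/(v+(a+N\delta)^2)$, where $a=(1-\delta)/2$. For $1\le v\le N^2$ both $\Pi$ and $v\Pi'$ are $\asymp v/N^2$. So by \eqref{LPi},
\begin{equation}\label{progression}
L_j\asymp(4^j/N^2)^{1/\delta},\qquad 1\le2^j\le N.
\end{equation}
If $|\ga|\ge\delta/4$, then $M_{ij}\gtrsim1$ on a triangular half of the corresponding block. Hence $\|P_\La\|_p\gtrsim\log N$. \qed

\subsection{Proof of Theorem \ref{thm:exact}}

Suppose that the sequence is quasi-lacunary. Summing over dyadic ranges of $\la$ in \eqref{X} and \eqref{sigma}, we get $t_j\lesssim1$ and $\si_j\lesssim2^{-j}$ for all the sets $\La_N$, with constants depending on the sequence. So $L_j\asymp2^{-j}$ and $M_{ij}\lesssim2^{-|i-j|(\frac12-|\ga|)}$. Theorem \ref{thm:criterion} gives mean convergence for every $1<p<\infty$.

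Suppose now that the sequence is not quasi-lacunary. By Theorem \ref{thm:pollard} and duality, it suffices to disprove \eqref{unif} for $p\ge4$. Given $n\ge4$, choose $R\ge1$ such that $[R,2R]$ contains at least $n$ exponents. Let $\La=\La_N$ consist of all the exponents not exceeding $2R$, and put $\Sigma:=\sum_{\la\in\La}\mu$. Then $nR\le\Sigma\lesssim R^2$. For $2^j\ge R$ we have $t_j\lesssim1$ and $\si_j\asymp4^{-j}\Sigma$. Therefore
\[
L_j\asymp4^{-j}\Sigma+2^{-j}\asymp4^{-j}\Sigma,\qquad R\le2^j\le nR.
\]
Since $\ga\ge\frac14$, for $i\ge j$ in this range we get $M_{ij}\asymp2^{(i-j)(2\ga-\frac12)}\ge1$. Thus $\|S_N\|_p\gtrsim\log n$, and $n$ is arbitrary. \qed

\subsection{Proof of Proposition \ref{prop:growth}}

Here $\delta=1$ and $\frac14\le\ga<\frac12$. Each term in \eqref{sigma} is $\lesssim2^{-j}$, so $2^{-j}\lesssim\De_j\lesssim N2^{-j}$. Also
\[
t_j\le1+\sum_{k=1}^N\frac2{k-1/2},\qquad\text{so that}\qquad e^{t_j}\lesssim N^2.
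\]
By \eqref{size}, $L_j/L_{j+d}\lesssim N2^d$ and $L_{j+d}/L_j\lesssim N^32^{-d}$. For $2^d>N$ both ratios are therefore $\lesssim N2^d$. For $2^d\le N$ we bound them by Proposition \ref{prop:distortion}. This gives
\[
\|M_p(\La)\|\lesssim\sum_{2^d\le N}2^{d(2\ga-\frac12)}+N^\ga\sum_{2^d>N}2^{-d(\frac12-\ga)}.
\]
Since $2\ga-\frac12=\frac12-\frac2p$, the upper bounds follow.

For $\La=\{0,\ldots,N-1\}$, the lower bound $\log N$ was obtained in \S\ref{sub:pollard}. For $p>4$, take $d=\lfloor\log_2N\rfloor$; then $M_{0d}\asymp N^{\frac12-\frac2p}$ by \eqref{progression}. \qed

\subsection{Proof of Corollary \ref{cor:halfline}}

Let $F\in C_c(0,\infty)$, and assume first that the $\nu_k$ are distinct. For large $R$, the set $\La=\{R\nu_k-\frac12\}$ is $1$-separated and lies in $[0,\infty)$. The substitution $f(x)=x^{-1/2}F(-R\log x)$ turns $Q$ into $P_\La$, and Theorem \ref{thm:pollard} becomes
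\[
\|e^{\ga t/R}QF\|_p\le C(p)\,\|e^{\ga t/R}F\|_p.
\]
Let $R\to\infty$ and use Fatou's lemma.

For general $\nu_k$, the divided differences of $\nu\mapsto e^{-\nu t}$ at $\nu_1,\ldots,\nu_k$ ($k\le N$) form a basis of the range of $Q$. They depend continuously on $\nu_1,\ldots,\nu_N$, both pointwise and in $L^2(0,\infty)$. Hence $QF(t)$ is continuous in these parameters, and Fatou's lemma applies once more. \qed

\section{Divergence almost everywhere}\label{sec:divergence}

A block of very large consecutive exponents acts on a fixed function almost as a translation, but it leaves a jump of the function in place. Several such blocks therefore make copies of one jump at many different places. We use this to spread a single large value over almost the whole interval.

\subsection{Blocks of large exponents}

In this section $p=2$, and $\La$ always denotes a finite nonempty set of positive integers. We say that $\La'$ \emph{extends} $\La$ if $\La$ is an initial segment of $\La'$. Let $\Bop_\La$ be the unitary multiplier with symbol $B_\La(\ii\xi)$. Proposition \ref{prop:T} reads
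\begin{equation}\label{residual}
U(f-P_\La f)=\Bop_\La\,\chi\,\Bop_\La^{-1}Uf.
\end{equation}
Put $\|F\|_*:=\sup_te^{t/2}|F(t)|$, so that $\|Uf\|_*=\sup_{(0,1)}|f|$. Since all $\la\ge1$, \eqref{conv} gives
\begin{equation}\label{jump}
\Bop_\La F=\pm F+h_\La*F,\qquad |h_\La(t)|\le C_\La\,\chi(t)e^{-3t/2}.
\end{equation}
Thus $\Bop_\La$ is bounded for $\|\cdot\|_*$. If $g\in C_c^\infty(0,\infty)$, then $\Bop_\La g=Uf$ for some $f\in C[0,1]$.

For $a>0$, let $\tau_{\pm a}F(t):=F(t\mp a)$ and $\Gamma(a,R):=\Z\cap(R,Re^{a/2}]$.

\begin{lemma}\label{lemma:delay}
Fix $a>0$, and let $\Gamma=\Gamma(a,R)$, $R\to\infty$. Then $\Bop_\Gamma^{\pm1}\to\tau_{\pm a}$ strongly in $L^2(\R)$. Moreover, for fixed $\La$ and $g\in C_c^\infty(0,\infty)$,
\[
\|\Bop_{\La\cup\Gamma}\,g-\tau_a\Bop_\La g\|_*\to0.
\]
\end{lemma}
\begin{proof}
For each fixed complex $s$,
\[
\log B_\Gamma(s)=-s\sum\nolimits_{\la\in\Gamma}2/\mu+O(R^{-2})\to-as.
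\]
Since $|B_\Gamma(\ii\xi)|=1$, the first claim follows from Plancherel's theorem and dominated convergence. Next, $|B_\Gamma(\ii\xi-\frac12)|\le\prod_{\la\in\Gamma}\frac{\la+1}\la\le2e^{a/2}$ for $R\ge1$. The Fourier transform of $e^{t/2}\Bop_\Gamma g$ is $B_\Gamma(\ii\xi-\frac12)$ times that of $e^{t/2}g$, and the latter is integrable. Dominated convergence gives $\|\Bop_\Gamma g-\tau_ag\|_*\to0$. Finally, apply $\Bop_\La$, which commutes with translations.
\end{proof}

\subsection{Creating a large value}

\begin{lemma}\label{lemma:focus}
For every $\La$ and every integer $k\ge1$ there are an extension $\La'$ of $\La$ and a real $g\in C_c^\infty(0,1/k)$ such that $\max g\ge k$ and $\|\Bop_{\La'}g\|_*\le4$.
\end{lemma}
\begin{proof}
Let $a=1/k$. For $l=0,\ldots,k$ we construct successive extensions $\La^{(l)}$ and real functions $g^{(l)}\in C_c^\infty(0,a)$ with
\[
g^{(l)}(a/2)=l,\qquad \|\Bop_{\La^{(l)}}g^{(l)}\|_*<2e^{la/2}.
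\]
The case $l=k$ proves the lemma. Start with $\La^{(0)}=\La$ and $g^{(0)}=0$.

For the inductive step, put $\La^{(l+1)}=\La^{(l)}\cup\Gamma(a,R)$. By Lemma \ref{lemma:delay}, for large $R$ the function $\Bop_{\La^{(l+1)}}g^{(l)}$ is arbitrarily close in $\|\cdot\|_*$ to $V:=\tau_a\Bop_{\La^{(l)}}g^{(l)}$. The function $V$ vanishes for $t\le a$, and $\|V\|_*<2e^{(l+1)a/2}$.

Having fixed $R$, take $\phi\in C_c^\infty(0,a)$ with $0\le\phi\le1$ and $\phi(a/2)=1$. By \eqref{jump}, $\Bop_{\La^{(l+1)}}\phi$ is arbitrarily close to $\pm\phi$ in $\|\cdot\|_*$ if the support of $\phi$ is short enough. The supports of $V$ and $\phi$ are disjoint, so
\[
\|V\pm\phi\|_*\le\max(\|V\|_*,e^{a/2})<2e^{(l+1)a/2}.
\]
The margin in this inequality does not depend on $R$ or $\phi$. Hence $g^{(l+1)}:=g^{(l)}+\phi$ has the required properties when both errors are small.
\end{proof}

\subsection{Spreading the large value}

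Fix a real $g\in C_c^\infty(0,\infty)$ and $\kappa>0$ such that $g>\kappa$ on an interval $(\alpha,\alpha+a)\subset(0,\infty)$. Let $\chi_s$ be the indicator of $(s,\infty)$, and put
\[
E(\La):=\{t\colon|\Bop_\La(\chi_sg)(t)|>\kappa\ \text{ for some rational }s>0\}.
\]

\begin{remark}\label{rmk:measure}
Suppose that $F_s^R\to F_s$ in $L^2$ as $R\to\infty$, for each rational $s>0$. Let $W$ be a set of finite measure on which $\sup_s|F_s|>\kappa$. Then for every $\eps>0$ there is a finite set of values of $s$ such that, for all large $R$, the maximum of $|F_s^R|$ over these values exceeds $\kappa$ on all of $W$ except a set of measure less than $\eps$. Indeed, up to a set of small measure, $W$ is covered by finitely many sets $\{|F_s|>\kappa+\eps'\}$ with $\eps'>0$, and convergence in $L^2$ implies convergence in measure.
\end{remark}

\begin{lemma}\label{lemma:spread}
For every $\La$, $n\ge1$ and $\eps>0$ there is an extension $\La'$ of $\La$ with
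\[
\big|(\alpha,\alpha+na)\setminus E(\La')\big|<\eps,\qquad
\|\Bop_{\La'}g\|_*<e^{(n-1)a/2}\|\Bop_\La g\|_*+\eps.
\]
\end{lemma}
\begin{proof}
By \eqref{jump}, for $s<t$ we have
\[
\Bop_\La(\chi_sg)(t)=\pm g(t)+\int_s^th_\La(t-u)g(u)\,du.
\]
Letting $s\uparrow t$, we see that
\begin{equation}\label{always}
(\alpha,\alpha+a)\subset E(\La)\qquad\text{for every }\La.
\end{equation}
This is the case $n=1$.

Let $\La'$ satisfy the claim for $n$, with a sufficiently small error, and put $\La''=\La'\cup\Gamma(a,R)$. By Lemma \ref{lemma:delay}, $\Bop_{\La''}(\chi_sg)\to\tau_a\Bop_{\La'}(\chi_sg)$ in $L^2$. By Remark \ref{rmk:measure}, for large $R$ the set $E(\La'')$ contains all but a small part of the translate by $a$ of $E(\La')\cap(\alpha,\alpha+na)$. By \eqref{always}, it also contains $(\alpha,\alpha+a)$. Finally, $\|\Bop_{\La''}g\|_*\to e^{a/2}\|\Bop_{\La'}g\|_*$ by Lemma \ref{lemma:delay}. This gives the claim for $n+1$.
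\end{proof}

\begin{proposition}\label{prop:hump}
For every $\La$ and $0<\eps<1$ there are an extension $\La^+$ of $\La$ and a real $u\in C[0,1]$ with $\|u\|_\infty<\eps$ and $P_\La u=0$ such that
\[
\max\nolimits_{\La^\circ}|P_{\La^\circ}u(x)|>1
\]
for $x\in[0,1]$ outside a set of measure less than $\eps$. Here $\La^\circ$ runs over the initial segments of $\La^+$.
\end{proposition}
\begin{proof}
Choose $Y>1$ with $e^{-Y}<\eps/3$, and an integer $k>20e^{Y/2}/\eps$. Apply Lemma \ref{lemma:focus}. The resulting function $g$ exceeds $\kappa:=k/2$ on some interval $(\alpha,\alpha+a)\subset(0,1/k)$. Next apply Lemma \ref{lemma:spread} with $n=\lceil Y/a\rceil$. We obtain an extension $\La'$ of $\La$ such that
\[
|(1/k,Y)\setminus E(\La')|<\eps/6,\qquad \|\Bop_{\La'}g\|_*\le5e^{Y/2}.
\]
Define $f\in C[0,1]$ by $Uf=\Bop_{\La'}g$. Then $\|f\|_\infty\le5e^{Y/2}<\eps k/4$. By \eqref{residual}, $P_{\La'}f=0$, and so $P_\La f=0$.

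For $s>0$ and $\Gamma=\Gamma(s,R)$, \eqref{residual} and Lemma \ref{lemma:delay} give
\[
U(f-P_{\La'\cup\Gamma}f)=\Bop_{\La'}\Bop_\Gamma\,\chi\,\Bop_\Gamma^{-1}g\ \longrightarrow\ \Bop_{\La'}\tau_s\chi\tau_{-s}g=\Bop_{\La'}(\chi_sg)
\]
in $L^2$ as $R\to\infty$. By Remark \ref{rmk:measure}, there are $R>\max\La'$ and finitely many values of $s$ such that
\begin{equation}\label{large}
\max\nolimits_s\big|U(f-P_{\La'\cup\Gamma(s,R)}f)(t)\big|>k/2
\end{equation}
for $t\in(1/k,Y)$ outside a set of measure less than $\eps/3$. The sets $\La'\cup\Gamma(s,R)$ are initial segments of the largest of them, which we call $\La^+$.

If \eqref{large} holds at $t$, then at $x=e^{-t}$ one of the corresponding projections of $f$ has modulus greater than $k/2-\|f\|_\infty>k/4$. The remaining $x\in[0,1]$ form a set of measure at most $e^{-Y}+1/k+\eps/3<\eps$. Take $u=4f/k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:divergence}}

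We conclude by a standard gliding hump argument. Start with $\La^{(0)}=\{1\}$ and $f_0=0$. Given $\La^{(n-1)}$ and $f_{n-1}\in C[0,1]$, apply Proposition \ref{prop:hump} to $\La^{(n-1)}$ with $\eps=8^{-n}$. This gives a function $u_n$ and an extension $\La^{(n)}$. By appending more integers, we may also assume that $\sum_{\la\in\La^{(n)}}1/\la\ge n$.

For $x$ outside a set of measure less than $8^{-n}$, let $\La^\circ(x)$ be the shortest initial segment of $\La^{(n)}$ with $|P_{\La^\circ(x)}u_n(x)|>1$. For each such $x$, the inequality
\[
\big|P_{\La^\circ(x)}(f_{n-1}+2nl\,u_n)(x)\big|\le n
\]
can hold for at most one integer $l$. So for some $l\in\{1,\ldots,2^n\}$ it holds only on a set of measure at most $2^{-n}$. With this $l$, put $f_n:=f_{n-1}+2nl\,u_n$.

Since $\|f_n-f_{n-1}\|_\infty\le2n4^{-n}$, the functions $f_n$ converge uniformly to some $f\in C[0,1]$. Let $\la_1<\la_2<\ldots$ enumerate $\bigcup_n\La^{(n)}$; then $\sum1/\la_k=\infty$. For $r>n$, the function $u_r$ is orthogonal to all $x^\la$ with $\la\in\La^{(n)}$. Hence $S_Nf=S_Nf_n$ for $N\le\#\La^{(n)}$. It follows that
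\[
\big|\{x\in[0,1]\colon\sup\nolimits_N|S_Nf(x)|\le n\}\big|\le2^{-n}+8^{-n}.
\]
These sets increase with $n$, so each of them has measure zero. \qed

\end{document}
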